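# A short proof of the Riveros–Weiss theorem on the Galois structure of S-units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riveros and Weiss constructed an explicit module $M(\varepsilon)$ that is stably isomorphic to $E\oplus(\mathbb ZG)^n$, where $E$ is the Galois module of $S$-units. Their proof rests on a recognition theorem of Gruenberg and Weiss. We give a one-page proof that uses only two textbook facts about cohomologically trivial modules. In a separate complement we show that the two modules are in fact isomorphic.

## 1. Introduction

Let $K/k$ be a Galois extension of number fields with group $G\neq1$, and put $\Lambda=\mathbb ZG$. Let $S$ be a finite $G$-stable set of primes of $K$ that contains the archimedean and the ramified primes, and assume that the $S$-class group of $K$ is trivial. Write $E$ for the $S$-units of $K$ and $\mu$ for its roots of unity. Let $\Delta G$ and $\Delta S$ be the kernels of the augmentations $\Lambda\to\mathbb Z$ and $\mathbb ZS\to\mathbb Z$, and put
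$$L_1=\Delta G\otimes\Delta S,\qquad L_2=\Delta G\otimes L_1 .$$
All modules are finitely generated. Unadorned $\otimes$ and $\operatorname{Hom}$ are over $\mathbb Z$, with diagonal $G$-action. A *lattice* is a $\mathbb Z$-free $G$-module, and $\bar X$ denotes $X$ modulo its $\mathbb Z$-torsion. We abbreviate "cohomologically trivial" to c.t.

Tate's canonical class in $\operatorname{Ext}^2_\Lambda(\Delta S,E)$ is represented by *Tate sequences*
$$0\to E\to A\to B\to\Delta S\to0$$
with $A$ c.t. and $B$ projective [T1, T2]. The *Chinburg class* is $\Omega_m=[A]-[B]\in \operatorname{Cl}(\Lambda)\subset K_0(\Lambda)$, computed from any Tate sequence [Ch].

Fix any exact sequence
$$0\to\mu\to\omega\to\bar\omega\to0 \tag{1}$$
with $\omega$ c.t., $\bar\omega$ a lattice of $\mathbb Z$-rank $w|G|$, and
$$[\omega]-w[\Lambda]=\Omega_m. \tag{2}$$
Gruenberg and Weiss [GW] attached to $K/k$ and $S$ a character $\varepsilon$ of $H^2(G,\operatorname{Hom}(\Delta S,\mu))$. A canonical isomorphism takes $-\varepsilon$ to a class $\varepsilon^{(1)}\in H^1(G,\operatorname{Hom}(\omega,L_2))$. Both definitions are recalled in §2.

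**Theorem 1** (Riveros–Weiss [RW]). *Let $0\to L_2\to M\to\omega\to0$ be a $\mathbb Z$-split extension with class $\varepsilon^{(1)}$, and let*
$$n=(|G|-2)(|S|-1)+w .$$
*Then $M$ is stably isomorphic to $E\oplus\Lambda^n$. That is, $M\oplus\Lambda^r\cong E\oplus\Lambda^{n+r}$ for some $r\ge 0$.*

### Previous work

Gruenberg and Weiss proved that $S$, $\mu$, $\Omega_m$ and $\varepsilon$ determine $E$ up to stable isomorphism [GW, Theorem B]. Theorem 1 makes this explicit. Cyclotomic extensions are studied in Riveros's thesis [Ri]. (References to results of [GW] follow the account in [RW].)

The only proof of Theorem 1 that I know is the original one. It chooses a map $h:\omega\to L_1$ by duality and uses it to embed $M$ in a c.t. module with quotient $L_1$. Using modules over the ring $\hat H^0(G,\operatorname{End}L_1)$, it shows that this "envelope" and an envelope of $E\oplus\Lambda^n$ are linked to the same orbit of characters. The stable isomorphism itself is then supplied by the recognition theorem [GW, Theorem 4.7].

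When the roots of unity can be disregarded, $A$ is projective and Schanuel's lemma makes comparisons of this kind; see [KO] for a recent example. The difficulty in Theorem 1 comes from the torsion.

### What is new

1. **A direct proof of Theorem 1 (§3).** We extend the inclusion $\mu\subset A$ to a $G$-map $u:\omega\to A$. This single map produces $h$, and it also produces a homomorphism $M\to E$. After a free module is added to $E$, that homomorphism becomes injective with projective cokernel. The recognition theorem, the linking of envelopes and the module theory over $\hat H^0(G,\operatorname{End}L_1)$ are not needed. From [GW] and [RW] we assume only definitions.

2. **Removal of the word "stably" (§5).** We show that $M\cong E\oplus\Lambda^n$. This uses Bass's stable range theorem and plays no part in the proof of Theorem 1.

The description of $M$ as a kernel in Step 2 below is the one in [RW, §3]. Step 3 is a variant of Schanuel's lemma, in the spirit of the uniqueness of hulls in [AB].

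## 2. The objects in the statement

We use two classical facts, due to Nakayama and Rim [Se, Ch. IX].

* **(F1)** A c.t. lattice is projective.
* **(F2)** If $N$ is a lattice and $C$ is c.t., then $\operatorname{Hom}(N,C)$ is c.t.

By (F1), a c.t. module $C$ is a quotient $P_0/P_1$ of projective modules. Its class in $K_0(\Lambda)$ is $[C]=[P_0]-[P_1]$, and this is additive on direct sums. Recall also that for a lattice $N$, the module $\Lambda\otimes N$ is $\Lambda$-free of rank $\operatorname{rk}_{\mathbb Z}N$.

Write
$$\mathcal H^i(X,Y)=\hat H^i(G,\operatorname{Hom}(X,Y)),\qquad (-)^*=\operatorname{Hom}(-,\mathbb Q/\mathbb Z).$$
A $G$-map $f:X\to Y$ has a class $[f]\in\mathcal H^0(X,Y)$. A $\mathbb Z$-split extension $0\to Y\to Z\to X\to0$ is determined up to equivalence by its *class*, the image of $[\mathrm{id}_X]$ under the connecting map $\mathcal H^0(X,X)\to\mathcal H^1(X,Y)$.

Tensoring $0\to\Delta G\to\Lambda\to\mathbb Z\to0$ with $\Delta S$ and with $L_1$ gives $\mathbb Z$-split sequences
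$$0\to L_1\to B\to\Delta S\to0,\qquad B=\Lambda\otimes\Delta S\cong\Lambda^{|S|-1}, \tag{3}$$
$$0\to L_2\to P\xrightarrow{\,p\,}L_1\to0,\qquad P=\Lambda\otimes L_1\cong\Lambda^{(|G|-1)(|S|-1)}. \tag{4}$$

### The Tate envelope

Since $B$ is free, splicing with (3) is an isomorphism $\operatorname{Ext}^1_\Lambda(L_1,E)\to\operatorname{Ext}^2_\Lambda(\Delta S,E)$. The *Tate envelope* is the extension
$$0\to E\to A\xrightarrow{\,\pi\,}L_1\to0 \tag{5}$$
that corresponds to the canonical class.

The module $A$ is c.t. Indeed, for a subgroup $U\le G$, the composite of connecting maps
$$\hat H^i(U,\Delta S)\to\hat H^{i+1}(U,L_1)\to\hat H^{i+2}(U,E)$$
depends only on the class of the 2-extension. Computing it from a Tate sequence shows that it is bijective. The first map is also bijective. So the second is bijective for all $i$ and $U$, which means that $A$ is c.t.

Thus (5) and (3) splice to a Tate sequence, and
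$$[A]-(|S|-1)[\Lambda]=\Omega_m. \tag{6}$$
The torsion submodule of $A$ is $\mu$, because $L_1$ is a lattice. In particular, modules $\omega$ satisfying (1) and (2) exist, since $A$ is one. We keep $\omega$ arbitrary.

### The character $\varepsilon$

The sequences (3), (1), (5) and (4) give connecting maps
$$\partial_1:\mathcal H^1(L_1,\mu)\to\mathcal H^2(\Delta S,\mu),\qquad \partial_\omega:\mathcal H^0(L_1,\bar\omega)\to\mathcal H^1(L_1,\mu),$$
$$\partial_A:\mathcal H^0(L_1,L_1)\to\mathcal H^1(L_1,E),\qquad \delta:\mathcal H^0(\omega,L_1)\to\mathcal H^1(\omega,L_2).$$
The first is bijective because $B$ is free. The others are bijective by (F2); for $\delta$, note that $\operatorname{Hom}(\omega,P)=\operatorname{Hom}(\bar\omega,P)$.

Let $j:\mu\to E$ be the inclusion, and define
$$\tau:\mathcal H^0(L_1,L_1)\to\mathbb Q/\mathbb Z,\qquad \tau[f]=\operatorname{trace}(f)/|G| .$$
The *trace character* of $E$ is $\tau\partial_A^{-1}$. The character $\varepsilon$ is its restriction to $\mu$, shifted by $\partial_1$ (see [GW, §7] and [RW, §§1, 3]):
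$$\varepsilon\,\partial_1=\tau\,\partial_A^{-1}j_* . \tag{7}$$

### The class $\varepsilon^{(1)}$

Every map $h:\omega\to L_1$ factors through a map $\bar h:\bar\omega\to L_1$. Define
$$D:\mathcal H^0(\omega,L_1)\to\mathcal H^0(L_1,\bar\omega)^*,\qquad (D[h])[f]=\tau[\bar hf].$$

This is the classical duality isomorphism for lattices. For completeness we recall why it is bijective. The trace form identifies $\operatorname{Hom}(\bar\omega,L_1)$ with the $\mathbb Z$-dual of $N=\operatorname{Hom}(L_1,\bar\omega)$. An element of $\ker D$ is therefore represented by an invariant form $\lambda:N\to\mathbb Z$ with $\lambda(N^G)\subset|G|\mathbb Z$. Extend $\lambda/|G|$ from the $\mathbb Z$-direct summand $N^G$ to a form $\lambda':N\to\mathbb Z$. Then $\lambda=\sum_g g\lambda'$, so $[\lambda]=0$. Thus $D$ is injective. By symmetry the two finite groups have the same order, so $D$ is bijective.

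The class in Theorem 1 is, by definition [RW, (2.6)],
$$\varepsilon^{(1)}=-\,\delta D^{-1}(\varepsilon\,\partial_1\partial_\omega). \tag{8}$$
Sign conventions do not affect the theorem, since an extension and its negative have isomorphic middle terms.

## 3. Proof of Theorem 1

**Step 1. Map $\omega$ to $A$.** As (1) is $\mathbb Z$-split, the sequence
$$0\to\operatorname{Hom}(\bar\omega,A)\to\operatorname{Hom}(\omega,A)\to\operatorname{Hom}(\mu,A)\to0$$
is exact. By (F2), $\mathcal H^1(\bar\omega,A)=0$. So the inclusion $\mu\subset A$ extends to a $G$-map $u:\omega\to A$. Put $h=\pi u$. The diagram
$$\begin{array}{ccccccccc}
0&\to&\mu&\to&\omega&\to&\bar\omega&\to&0\\
&&\downarrow{\scriptstyle j}&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle\bar h}\\
0&\to&E&\to&A&\xrightarrow{\pi}&L_1&\to&0
\end{array}$$
commutes. Hence $j_*\partial_\omega[f]=\partial_A[\bar hf]$ for every $G$-map $f:L_1\to\bar\omega$. By (7),
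$$\varepsilon\,\partial_1\partial_\omega[f]=\tau[\bar hf]=(D[h])[f].$$
So (8) says that $\varepsilon^{(1)}=\delta[-h]$.

**Step 2. Write $M$ as a kernel.** The pullback of (4) along $-h$ is $\mathbb Z$-split, and it has class $\delta[-h]$ by naturality of connecting maps. We may therefore take
$$M=\{(x,y)\in P\oplus\omega:\ p(x)+h(y)=0\}.$$
Since $P$ is free, there is a $G$-map $v:P\to A$ with $\pi v=p$. Put
$$C=P\oplus\omega,\qquad \varphi:C\to A,\quad\varphi(x,y)=v(x)+u(y).$$
Then $\pi\varphi:C\to L_1$ is onto, with kernel $M$. Both $C$ and $A$ are c.t. with torsion submodule $\mu$, and $\varphi$ is the identity on $\mu$.

**Step 3. Make $\varphi$ injective.** Let $F$ be the free module $\Lambda\otimes\bar C$, put $\sigma=\sum_{g\in G}g$, and consider the $G$-map
$$\iota:C\to F,\qquad \iota(c)=\sigma\otimes\bar c .$$
Its kernel is $\mu$, and its cokernel is the lattice $(\Lambda/\mathbb Z\sigma)\otimes\bar C$. Since $\varphi$ is injective on $\mu$, the map $\psi=(\varphi,\iota)$ is injective. Define $Q$ by
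$$0\to C\xrightarrow{\,\psi\,}A\oplus F\to Q\to0. \tag{9}$$
Then $Q$ is c.t., because the other two terms are. Projection to $F$ gives an exact sequence
$$0\to A/\varphi(\ker\iota)\to Q\to\operatorname{coker}\iota\to0 .$$
Its left term is the lattice $A/\mu$, so $Q$ is a lattice. By (F1), $Q$ is projective.

The submodule $E\oplus F$ of $A\oplus F$ maps onto $Q$. Indeed, given $(a,b)\in A\oplus F$, choose $c\in C$ with $\pi\varphi(c)=\pi(a)$; then $(a,b)-\psi(c)\in E\oplus F$. Also $\psi^{-1}(E\oplus F)=\ker\pi\varphi=M$. So (9) restricts to an exact sequence
$$0\to M\to E\oplus F\to Q\to0 .$$
Both this sequence and (9) split, which gives
$$M\oplus Q\cong E\oplus F,\qquad C\oplus Q\cong A\oplus F. \tag{10}$$

**Step 4. Count.** By (10), (2), (4) and (6), we have in $K_0(\Lambda)$
$$\begin{aligned}[F]-[Q]&=[P]+[\omega]-[A]\\&=\big((|G|-1)(|S|-1)+w-(|S|-1)\big)[\Lambda]=n[\Lambda].\end{aligned}$$
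As $F$ and $Q$ are projective, this means that $F\oplus\Lambda^s\cong\Lambda^n\oplus Q\oplus\Lambda^s$ for some $s$. Hence
$$M\oplus(Q\oplus\Lambda^s)\cong E\oplus\Lambda^n\oplus(Q\oplus\Lambda^s).$$
Adding to both sides a complement of $Q$ in a free module proves the theorem. ∎

## 4. Other results given by the same proof

**Theorem B of [GW].** The admissible modules $\omega$, and then $M$ and $n$, are defined in terms of $S$, $\mu$, $\Omega_m$ and $\varepsilon$ alone. So these data determine $E$ up to stable isomorphism.

**The recognition statement used in [RW].** Section 3 uses no arithmetic. For $i=1,2$, let $0\to E_i\to A_i\to L_1\to0$ be exact, with $A_i$ c.t. and $[A_1]=[A_2]$. Suppose that the torsion submodules of the $E_i$ can be identified so that the two characters (7) agree. Run the proof for both sequences with $\omega=A_1$. It shows that $E_1\oplus P$ and $E_2\oplus P$ are stably isomorphic to the same module $M$. Hence $E_1$ and $E_2$ are stably isomorphic. Thus the case of [GW, Theorem 4.7] on which the original proof depends is a consequence of our argument.

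**Smaller models.** The sequence (4) may be replaced by any free presentation of $L_1$. If $G$ has $d$ generators, tensor the relation sequence $0\to R\to\Lambda^d\to\Delta G\to0$ with $\Delta S$. The pullback along $-h$ is an extension $0\to R\otimes\Delta S\to M'\to\omega\to0$. The proof shows that $M'$ is stably isomorphic to $E\oplus\Lambda^{n'}$, with $n'=(d-1)(|S|-1)+w$. This recovers [RW, Corollary 4.1].

## 5. Complement: the modules are isomorphic

**Theorem 2.** *In the situation of Theorem 1, $M\cong E\oplus\Lambda^n$.*

We use Bass's stable range theorem [Ba, §11] for the finite $\mathbb Z$-algebra $\Lambda$. It says that if $a\Lambda+b\Lambda+c\Lambda=\Lambda$, then $(a+cr)\Lambda+(b+cs)\Lambda=\Lambda$ for some $r,s\in\Lambda$. The following consequence is standard; compare [Ba, §9] and [BM].

**Lemma.** *Suppose that $m\ge2$, or that $m=1$ and $G$ is abelian. If $X\oplus\Lambda^{m+1}\cong Y\oplus\Lambda$, then $X\oplus\Lambda^m\cong Y$.*

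*Proof.* Put $X'=X\oplus\Lambda^{m-1}$. Let $z=(x,a,b)\in X'\oplus\Lambda^2$ correspond to $(0,1)\in Y\oplus\Lambda$. Then $Y\cong(X'\oplus\Lambda^2)/\Lambda z$. It therefore suffices to move $z$, by automorphisms of $X'\oplus\Lambda^2$, to a standard basis vector of $\Lambda^{m+1}$.

Some $\Lambda$-linear form takes the value $1$ on $z$. If $\lambda$ is its restriction to $X'$, then $a\Lambda+b\Lambda+\lambda(x)\Lambda=\Lambda$. By the stable range theorem, after an automorphism
$$(x',a',b')\mapsto(x',\ a'+\lambda(x')r,\ b'+\lambda(x')s)$$
we may assume that $a\alpha+b\beta=1$ for some $\alpha,\beta\in\Lambda$. The automorphisms
$$(x',a',b')\mapsto(x'+(a'\alpha+b'\beta)t,\ a',\ b'),\qquad t\in X',$$
now allow us to replace $x$ by any element of $X'$.

If $m\geq2$, make $x$ a standard basis vector of $\Lambda^{m-1}$, and use that coordinate to clear $a$ and $b$. If $\Lambda$ is commutative, make $x=0$, and move $(a,b)$ to $(0,1)$ by an element of $\mathrm{SL}_2(\Lambda)$. ∎

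*Proof of Theorem 2.* Since $S$ contains the archimedean primes, $|S|\ge|G|/2$. If $G$ is nonabelian, then $|G|\ge6$ and so $n\ge2$. Hence, whenever $n\ge1$, the Lemma cancels the $r$ extra free summands in Theorem 1 one at a time.

Suppose that $n=0$. Then $w=0$, and the inequality $|S|\ge|G|/2$ forces $|G|=2$. So $\mu=\omega$ is c.t. By Theorem 1, $M$ and $E$ both have torsion submodule isomorphic to $\mu$, and the lattices $\bar M$ and $\bar E$ are stably isomorphic. By (F2),
$$M\cong\mu\oplus\bar M,\qquad E\cong\mu\oplus\bar E .$$
Every lattice for a group of order $2$ is a direct sum of copies of $\mathbb Z$, the sign lattice and $\Lambda$ [CR, §34]. The three multiplicities are determined by $\hat H^0$, $H^1$ and the rank. These invariants agree for $\bar M$ and $\bar E$, so $\bar M\cong\bar E$ and $M\cong E$. ∎
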